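\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Densities in large permutations and parameter testing: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Glebov, Hoppen, Klimo\v sov\'a, Kohayakawa, Kr\'al' and Liu showed that the densities of indecomposable permutations in large permutations are independent, and that a finitely approximable permutation parameter need not be finitely forcible. We give short proofs of both theorems by counting in finite permutations. The first proof builds a permutation from the digits of the required densities. The second applies the Thue--Morse recursion to an explicit parameter.
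\end{abstract}

\section{Introduction}

A random sample from a large graph or permutation reveals the densities of its small substructures. It is therefore natural to ask how these densities constrain one another and what they determine. For graphs, Erd\H os, Lov\'asz and Spencer~\cite{ELS} proved that the limit densities of finitely many non-trivial connected graphs can be varied independently. This paper is concerned with the two main theorems of Glebov, Hoppen, Klimo\v sov\'a, Kohayakawa, Kr\'al' and Liu~\cite{GHKKKL}, which address these questions for permutations. Both were obtained using permutons, the limit objects introduced in~\cite{HKMRS} and recently surveyed in~\cite{BFW}. We prove both from the definitions, without appealing to any earlier result on permutations.

The first theorem concerns the set $T^q$ of limits of the vectors of densities of the non-trivial indecomposable permutations of order at most $q$ (see Section~\ref{sec:prelim} for all definitions). We write $B(\mathbf{w},\varepsilon)$ for the ball with center $\mathbf{w}$ and radius~$\varepsilon$.

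\begin{theorem}[Glebov et al.~\cite{GHKKKL}]\label{thm:ball}
If $q\geq 2$ is an integer, then $T^q$ contains a ball $B(\mathbf{w},\varepsilon)$ with $\varepsilon>0$.
\end{theorem}

The proof in~\cite{GHKKKL} derives a formula for the densities in so-called step-up permutons, deduces that $T^q$ spans the whole space, and then finds a point where the Jacobian of a polynomial map does not vanish. Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GKMP} extended the theorem to the larger class of Lyndon permutations, again through a Jacobian and the Inverse Function Theorem; we do not treat this extension. In our proof, the required density of each permutation of order $k$ is, after an affine change of scale, written in base $2^k$. All the $j$-th digits are then encoded by one block of relative size $2^{-j}$.

The second theorem answered a question of Hoppen, Kohayakawa, Moreira and Sampaio~\cite[Question~5.5]{HKMS}, who had shown that finite approximability and testability are equivalent for bounded parameters.

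\begin{theorem}[Glebov et al.~\cite{GHKKKL}]\label{thm:main}
Some bounded permutation parameter is finitely approximable without being finitely forcible.
\end{theorem}

The parameter in~\cite{GHKKKL} is not explicit. It is a series of densities whose terms are found using step-up permutons, the asymptotic enumeration of simple permutations~\cite{AAK} and the Borsuk--Ulam Theorem, and whose coefficients are then chosen to decay fast enough. We show, by a single induction, that one can take
\begin{equation}\label{eq:f}
f(\sigma)=\sum_{k\geq 2}2^{-k}p_k(\sigma),
\end{equation}
where $p_k(\sigma)$ is the probability that the last two of $k$ random distinct positions form an inversion of $\sigma$.

Several ingredients come from earlier work. Combining scaled blocks whose density vectors span the space is the approach of~\cite{ELS,GHKKKL}. In particular, Observation~\ref{obs:h}(b),(c) and Lemma~\ref{lemma:span} are finite counterparts of statements in~\cite{GHKKKL}; we prove the lemma by the inclusion--exclusion argument familiar from graph homomorphism numbers~\cite{Lov}. Digit sequences were used by Li, Liu and Pikhurko~\cite{LLP} in a different setting, to produce intervals of uniform Tur\'an densities. The Thue--Morse recursion was used by Manvel, Meyerowitz, Schwenk, Smith and Stockmeyer~\cite{MMSSS} to construct words with the same numbers of short subwords, and the proof of Lemma~\ref{lemma:pair}(i) is their argument; see Raykova~\cite{Ray} for the corresponding reconstruction problem for permutations. What we add is the digit construction of Section~\ref{sec:ball}, the parameter~(\ref{eq:f}), and the fact that the recursion moves all the $p_k$ in the same direction.

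\section{Preliminaries}\label{sec:prelim}

We begin by fixing notation. The definitions needed to state the two theorems agree with those in~\cite{GHKKKL}.

\subsection{Permutations}

Write $[n]=\{1,\ldots,n\}$. A \emph{permutation} $\sigma$ of \emph{order} $|\sigma|=n\geq 1$ is a bijection of $[n]$. It is \emph{non-trivial} if $n\geq2$, and \emph{indecomposable} if $\sigma([m])\neq[m]$ whenever $1\leq m<n$. Positions $i<j$ form an \emph{inversion} if $\sigma(i)>\sigma(j)$.

For a non-empty set $S\subseteq[n]$, let $\sigma|_S$ be the permutation of order $|S|$ whose values have the same relative order as the values of $\sigma$ on $S$. If $\tau$ has order $k$, then $\Lambda(\tau,\sigma)$ counts the sets $S$ with $\sigma|_S=\tau$. The \emph{density} of $\tau$ in $\sigma$ is $t(\tau,\sigma)=\Lambda(\tau,\sigma)/\binom nk$, understood as $0$ when $k>n$.

Given $q\geq 2$, list the non-trivial indecomposable permutations of order at most $q$ as $\tau_1,\ldots,\tau_r$, so that their orders $k_i=|\tau_i|$ are non-decreasing. The set $T^q\subseteq\mathbb{R}^r$ consists of all limits
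\[
\lim_{s\to\infty}\bigl(t(\tau_1,\sigma_s),\ldots,t(\tau_r,\sigma_s)\bigr)
\]
along sequences of permutations with $|\sigma_s|\to\infty$.

\subsection{Permutation constructions}

Let $\sigma$ have order $n$. The \emph{direct sum} $\sigma\oplus\pi$ is the permutation with values $\sigma(1),\ldots,\sigma(n),n+\pi(1),\ldots,n+\pi(|\pi|)$. The \emph{blow-up} $\sigma[m]$ is the permutation of order $mn$ obtained by replacing each value $v$ of $\sigma$ with the increasing run $m(v-1)+1,\ldots,mv$.

Counts scale exactly under blow-ups if positions are allowed to repeat. Given a tuple in $[n]^k$, sort its entries as $a_1\leq\cdots\leq a_k$. Its \emph{pattern} in $\sigma$ is the permutation $\tau$ of order $k$ that ranks the values $\sigma(a_1),\ldots,\sigma(a_k)$, with equal values ranked from left to right. That is, for $i<j$,
\[
\tau(i)>\tau(j)\quad\text{if and only if}\quad\sigma(a_i)>\sigma(a_j).
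\]
Let $h(\tau,\sigma)$ be the number of tuples in $[n]^k$ with pattern $\tau$. Note that exactly $h(\tau,\sigma|_S)$ of them have all their entries in a given non-empty set $S$.

\begin{observation}\label{obs:h}
Let $\tau$, $\sigma$ and $\pi$ be permutations, with $|\tau|=k$ and $|\sigma|=n$.
\begin{itemize}
\item[(a)] If $n\geq k$, then $|h(\tau,\sigma)/n^k-t(\tau,\sigma)|\leq\binom k2/n$.
\item[(b)] $h(\tau,\sigma[m])=m^k\,h(\tau,\sigma)$ for every positive integer $m$.
\item[(c)] If $\tau$ is indecomposable, then $h(\tau,\sigma\oplus\pi)=h(\tau,\sigma)+h(\tau,\pi)$.
\end{itemize}
\end{observation}

\begin{proof}
(a) A random tuple has a repeated entry with probability at most $\binom k2/n$. Conditioned on having none, it has pattern $\tau$ with probability $t(\tau,\sigma)$.

(b) Replacing every entry $a$ with $\lceil a/m\rceil$ is an $m^k$-to-one map from $[mn]^k$ onto $[n]^k$. It preserves patterns because the runs are increasing.

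(c) The pattern of a tuple that meets both summands is a direct sum, so it is not $\tau$.
\end{proof}

\subsection{Permutation parameters}

A \emph{permutation parameter} is a real-valued function $f$ on the set of all permutations. Say that a finite family $\cA$ of permutations \emph{determines $f$ within $\varepsilon$} if there are $\delta>0$ and $n_0$ such that $|f(\sigma)-f(\pi)|<\varepsilon$ whenever $|\sigma|,|\pi|\geq n_0$ and $|t(\tau,\sigma)-t(\tau,\pi)|<\delta$ for all $\tau\in\cA$. The parameter is \emph{finitely approximable} if such a family exists for each $\varepsilon>0$. It is \emph{finitely forcible} if one finite family works for all $\varepsilon>0$.

\section{The interior of the set $T^q$}\label{sec:ball}

Fix $q\geq2$ and let $\hh(\sigma)=(h(\tau_1,\sigma),\ldots,h(\tau_r,\sigma))\in\mathbb{Z}^r$. By Observation~\ref{obs:h}(c), this vector is additive over direct sums. We first check that its coordinates satisfy no linear relation.

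\begin{lemma}\label{lemma:span}
The vectors $\hh(\sigma)$, where $\sigma$ ranges over all permutations, span $\mathbb{Q}^r$.
\end{lemma}

\begin{proof}
For $j\in[r]$, let
\[
\mathbf{u}_j=\sum_{\emptyset\neq S\subseteq[k_j]}(-1)^{k_j-|S|}\,\hh(\tau_j|_S).
\]
By inclusion--exclusion, the $i$-th coordinate of $\mathbf{u}_j$ counts the $k_i$-tuples that have pattern $\tau_i$ in $\tau_j$ and use all $k_j$ positions. If $i\leq j$, then $k_i\leq k_j$, so such a tuple uses each position once and has pattern $\tau_j$. Hence this coordinate is $0$ for $i<j$ and $k_j!$ for $i=j$, and $\mathbf{u}_1,\ldots,\mathbf{u}_r$ form a basis.
\end{proof}

Call $\dd=(d_1,\ldots,d_r)\in\mathbb{Z}^r$ a \emph{digit vector} if $0\leq d_i<2^{k_i}$ for every $i\in[r]$. The next lemma provides a block for each of the finitely many digit vectors.

\begin{lemma}\label{lemma:digits}
There are positive integers $C$ and $N$ and a vector $\bb\in\mathbb{Z}^r$ such that, for every digit vector $\dd$, some permutation $\rho_{\dd}$ of order $C$ satisfies $\hh(\rho_{\dd})=\bb+N\dd$.
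\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:span}, there is a basis $\hh(\pi_1),\ldots,\hh(\pi_r)$ of $\mathbb{Q}^r$. Clearing denominators, we find a positive integer $N$ and integers $c_j(\dd)$ with $N\dd=\sum_j c_j(\dd)\hh(\pi_j)$ for all digit vectors $\dd$. Take an integer $M$ larger than all $|c_j(\dd)|$ and set $\bb=M\sum_j\hh(\pi_j)$. Let $\rho_{\dd}$ be a direct sum consisting of $M+c_j(\dd)$ copies of $\pi_j$ for each $j$, so that $\hh(\rho_{\dd})=\bb+N\dd$. Finally, make the orders of all the $\rho_{\dd}$ equal by appending summands of order one, on which $\hh$ vanishes.
\end{proof}

We now arrange these blocks along the diagonal, each half as large as the preceding one.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $(x_1,\ldots,x_r)\in[0,1]^r$, and expand each $x_i$ in base $2^{k_i}$:
\[
x_i=\sum_{j\geq1}d_{j,i}\,2^{-jk_i},\qquad d_{j,i}\in\{0,\ldots,2^{k_i}-1\}.
\]
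Each $\dd_j=(d_{j,1},\ldots,d_{j,r})$ is a digit vector, so we may define
\[
\sigma_s=\rho_{\dd_1}[2^{s-1}]\oplus\rho_{\dd_2}[2^{s-2}]\oplus\cdots\oplus\rho_{\dd_s}[1].
\]
This permutation has order $C(2^s-1)$. By Observation~\ref{obs:h}(b) and~(c),
\[
h(\tau_i,\sigma_s)=\sum_{j=1}^s2^{(s-j)k_i}\,(b_i+Nd_{j,i}).
\]
Dividing by $|\sigma_s|^{k_i}$ and using Observation~\ref{obs:h}(a), we get
\[
\lim_{s\to\infty}t(\tau_i,\sigma_s)=\frac{1}{C^{k_i}}\left(\frac{b_i}{2^{k_i}-1}+Nx_i\right)\qquad\text{for every }i\in[r].
\]
As $(x_1,\ldots,x_r)$ ranges over $[0,1]^r$, these limits fill a box with side lengths $N/C^{k_i}>0$. So $T^q$ contains this box, and hence a ball.
\end{proof}

\section{Explicit non-forcible approximable parameter}\label{sec:param}

For $k\geq 2$ and a permutation $\sigma$ of order $n$, let $e_k(\sigma)$ be the number of $k$-element subsets of $[n]$ whose two largest elements form an inversion. Let $p_k(\sigma)=e_k(\sigma)/\binom nk$ if $k\leq n$, and $p_k(\sigma)=0$ otherwise. Throughout this section, $f$ is the parameter defined by~(\ref{eq:f}). Its values lie in $[0,1/2]$.

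\begin{lemma}\label{lemma:approx}
For every $\varepsilon>0$, some finite family determines $f$ within $\varepsilon$.
\end{lemma}

\begin{proof}
Choose $K\geq2$ with $2^{-K}<\varepsilon/2$, and suppose that the densities in $\sigma$ and $\pi$ of every permutation of order at most $K$ differ by less than $\delta=\varepsilon/K!$. Since $p_k$ is the sum of the densities of the permutations $\tau$ of order $k$ with $\tau(k-1)>\tau(k)$,
\[
|f(\sigma)-f(\pi)|\leq\sum_{k=2}^K2^{-k}\,k!\,\delta+\sum_{k>K}2^{-k}<\varepsilon.\qedhere
\]
\end{proof}

Next, we construct pairs of large permutations that agree on all small subpermutations but are separated by $f$.

\begin{lemma}\label{lemma:pair}
For all integers $k,m\geq2$, there are permutations $\alpha$ and $\beta$ of order $n=2^{k-2}m$ such that
\begin{itemize}
\item[(i)] $\Lambda(\tau,\alpha)=\Lambda(\tau,\beta)$ whenever $|\tau|<k$,
\item[(ii)] $e_j(\beta)\geq e_j(\alpha)$ for every $j\geq2$, and
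\item[(iii)] $e_k(\beta)-e_k(\alpha)\geq m^k/4$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=2$, let $\alpha$ be the increasing and $\beta$ the decreasing permutation of order $m$. Then $e_j(\alpha)=0$ for all $j$, and $e_2(\beta)=\binom m2\geq m^2/4$.

Given $\alpha$ and $\beta$ for $k$, we claim that $\alpha'=\beta\oplus\alpha$ and $\beta'=\alpha\oplus\beta$ work for $k+1$. Splitting a set of positions between the two halves gives
\[
\Lambda(\tau,\alpha\oplus\beta)=\Lambda(\tau,\alpha)+\Lambda(\tau,\beta)+\sum_{\tau=\tau'\oplus\tau''}\Lambda(\tau',\alpha)\,\Lambda(\tau'',\beta).
\]
If $|\tau|\leq k$, then $|\tau'|,|\tau''|<k$ in every term, so exchanging $\alpha$ and $\beta$ does not change the right-hand side. This proves~(i).

A set meeting both halves ends with an inversion exactly when its part in the second half has at least two elements and ends with an inversion. Sets lying within one half contribute equally to $e_j(\alpha')$ and $e_j(\beta')$. Therefore,
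\[
e_j(\beta')-e_j(\alpha')=\sum_{i=2}^{j-1}\binom{n}{j-i}\bigl(e_i(\beta)-e_i(\alpha)\bigr).
\]
All terms are non-negative, which proves~(ii). For $j=k+1$, the term with $i=k$ is at least $nm^k/4\geq m^{k+1}/4$, which proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The parameter $f$ is bounded, and it is finitely approximable by Lemma~\ref{lemma:approx}. Let $\cA$ be any finite family, and let $k\geq2$ exceed the orders of its members. For every $m\geq2$, the permutations $\alpha$ and $\beta$ from Lemma~\ref{lemma:pair} satisfy $t(\tau,\alpha)=t(\tau,\beta)$ for all $\tau\in\cA$, while (ii) and~(iii) give
\[
f(\beta)-f(\alpha)\geq2^{-k}\bigl(p_k(\beta)-p_k(\alpha)\bigr)\geq2^{-k}\cdot\frac{m^k/4}{(2^{k-2}m)^k}\geq2^{-k^2}.
\]
Since $m$ can be arbitrarily large, $\cA$ does not determine $f$ within $2^{-k^2}$. Hence $f$ is not finitely forcible.
\end{proof}

\end{document}
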